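\documentclass[11pt,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{case}{Case}[theorem]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\w}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cgdw}{\mathcal{G}(\D,\w)}
\newcommand{\dx}{d_{\times}}
\newcommand{\ex}{e_{\times}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\title[The maximum number of $K_t$'s]{The maximum number of $K_t$'s in graphs of given order with bounded degree and clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

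\begin{document}

\begin{abstract}
Zykov's theorem gives the maximum number of copies of $K_t$ in an $n$-vertex graph with clique number at most $\w$. Chase's theorem, formerly the Gan--Loh--Sudakov conjecture, does the same for graphs with maximum degree at most $\D$. Kirsch and Radcliffe imposed both conditions and studied the limiting number of $K_t$'s per vertex.

We solve the combined problem exactly, for every $n$, in the following range. Write $\D=a(\w-1)+b$ with $a\ge1$ and $0\le b<\w-1$. Suppose that $b\le(1-\eps)\w$, that $\w$ is large in terms of $\eps$ alone, and that $t\ge\max(4,b+2)$. Then it is optimal to take as many disjoint copies of the Tur\'an graph $T_\w(\D+a)$ as possible and one more Tur\'an graph on the remaining vertices. Neither lower bound on $t$ can be reduced. For fixed large $\w$ and $t\ge4$ we deduce an asymptotic formula as $\D\to\infty$, uniform in $n$ and with no condition on $b$. We also determine the maximum number of $K_t$'s per vertex whenever $b\le(1-\eps)\w$ and $t$ is large in terms of $\eps$.
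\end{abstract}

\maketitle

\section{Introduction}

The basic result on counting cliques is Zykov's extension of Tur\'an's theorem. Let $k_t(G)$ denote the number of copies of $K_t$ in $G$, and let $T_\w(n)$ be the complete $\w$-partite graph on $n$ vertices whose parts are as equal as possible.

\begin{theorem}[Zykov \cite{Z}]\label{thm:Zykov}
Every $n$-vertex graph $G$ with $\w(G)\le\w$ has $k_t(G)\le k_t(T_\w(n))$.
\end{theorem}

The corresponding question for a bound on the maximum degree took much longer to settle. Cutler and Radcliffe \cite{CR} found the maximum total number of cliques. Gan, Loh, and Sudakov \cite{GLS} conjectured that the same union of complete graphs is best for each size $t\ge3$, and reduced their conjecture to triangles. It was proved by Chase, and Chao and Dong \cite{CD} later gave a proof that treats all $t$ together.

\begin{theorem}[Chase \cite{Chase}]\label{thm:Chase}
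Let $t\ge3$ and $n=q(\D+1)+s$ with $0\le s\le\D$. Every $n$-vertex graph $G$ with $\D(G)\le\D$ has $k_t(G)\le q\binom{\D+1}{t}+\binom st$.
\end{theorem}

Kirsch and Radcliffe \cite{KR} introduced $k_t(n,\D,\w)$, the maximum of $k_t(G)$ over $n$-vertex graphs that obey both restrictions, and studied $f_t(\D,\w)=\lim_{n\to\infty}k_t(n,\D,\w)/n$. Write
\begin{equation}\label{eq:ab}
\D=a(\w-1)+b,\qquad 0\le b<\w-1,\qquad N=\D+a=a\w+b .
\end{equation}
They showed that $T_\w(N)$ attains $f_t(\D,\w)$ when $b=0$ and in two families of cases with $a=1$, that it does so asymptotically as $\D\to\infty$, and that it is sometimes beaten. Kirsch \cite{K} studied the density problem for more general subgraphs.

Our subject is $k_t(n,\D,\w)$ itself. The main result, Theorem~\ref{thm:main}, says that if $b\le(1-\eps)\w$, $\w\ge\w_0(\eps)$, and $t\ge\max(4,b+2)$, then
\begin{equation}\label{eq:main}
k_t(n,\D,\w)=q\,k_t(T_\w(N))+k_t(T_\w(s))\qquad\text{for every } n=qN+s,\quad 0\le s<N.
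\end{equation}
The threshold $\w_0$ does not depend on $n$, $\D$, or $t$. For $q=0$ the formula is Zykov's, and for $a=1$ and $b=0$ it is Chase's; both theorems are used in the proof. In contrast with those two results, triangles are a real exception: \eqref{eq:main} can fail for $t=3$ even when $b=0$.

Like \cite{Chase,CD}, we argue by induction and look for a set of vertices that meets few $K_t$'s. Those papers use a closed neighborhood, but here a closed neighborhood is in general smaller than an extremal component. We find instead a nearly complete set of about $\D$ vertices. If it has at least $N$ vertices, the cliques that leave it are paid for by the edges that it lacks. If it has fewer, we enlarge it to exactly $N$ vertices, using the outside vertices most strongly attached to it and, when these do not suffice, vertices of low weight elsewhere in the graph.

Section~\ref{sec:prelim} collects notation and the results we quote. Section~\ref{sec:clusters} estimates the numbers of cliques inside and across the boundary of a nearly complete set, and Section~\ref{sec:main} proves \eqref{eq:main}. In Section~\ref{sec:density} we show that, for large $t$, the graph $T_\w(N)$ attains $f_t(\D,\w)$ even without the condition $t\ge b+2$. Section~\ref{sec:other} gives an asymptotic form of \eqref{eq:main} for every residue $b$, and examples showing why the hypotheses are there. Section~\ref{sec:open} lists what we have not settled.

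\section{Definitions and preliminaries}\label{sec:prelim}

We follow the notation of \cite{KR}. Throughout, $3\le t\le\w\le\D+1$, and $a\ge1$, $b$, and $N$ are given by \eqref{eq:ab}. We identify a set of vertices with the graph that it induces, and write $x_+=\max(x,0)$.

\begin{definition}
Let $\cgdw$ be the class of graphs with $\D(G)\le\D$ and $\w(G)\le\w$, and let $\rho_t(G)=k_t(G)/|V(G)|$. The \emph{$t$-weight} $k_t(v)$ of a vertex is the number of $K_t$'s that contain it. For $S\subseteq V(G)$, let $k_t^+(S)$ be the number of $K_t$'s that meet $S$. The \emph{lower bound graph} is $L=T_\w(N)$.
\end{definition}

The graph $L$ has $b$ parts of size $a+1$, whose vertices have degree $\D-1$, and $\w-b$ parts of size $a$, whose vertices have degree $\D$. Thus $L\in\cgdw$.

We define $k_j(T_r(x))$ for real $x\ge0$ by linear interpolation between consecutive integers, and put
\[
h_t(x)=k_t(T_\w(x)),\qquad u_t(x)=k_{t-1}(T_{\w-1}(x)).
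\]
In particular $h_2(c)$ is the number of edges of $T_\w(c)$. By Zykov's theorem, a vertex of degree at most $d$ has $t$-weight at most $u_t(d)$. Adding a vertex to a smallest part shows that, for integers $c\ge0$,
\begin{equation}\label{eq:step}
h_t(c+1)-h_t(c)=u_t\bigl(c-\floor{c/\w}\bigr).
\end{equation}
So $h_t$ is convex and nondecreasing, and it vanishes at $0$. The same holds for $u_t$.

Let $F_t(n)=q\,h_t(N)+h_t(s)$ be the right side of \eqref{eq:main}. The graph $qL\cup T_\w(s)$ shows that $k_t(n,\D,\w)\ge F_t(n)$.

\begin{definition}
A nonempty set $S\subseteq V(G)$ is \emph{removable} if $|S|\le N$ and $k_t^+(S)\le h_t(|S|)$. A \emph{minimal counterexample} is a graph $G\in\cgdw$ of least order $n$ such that $k_t(G)>F_t(n)$.
\end{definition}

\begin{observation}\label{obs:min}
A minimal counterexample has $n>N$, by Zykov's theorem, and each nonempty set $S$ of its vertices satisfies $k_t^+(S)>F_t(n)-F_t(n-|S|)$. By convexity, $F_t(n)$ is the maximum of $\sum_i h_t(c_i)$ over all ways of writing $n=\sum_ic_i$ with integers $0\le c_i\le N$. Hence a minimal counterexample has no removable set.
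\end{observation}

The next lemma records how quickly the clique counts of Tur\'an graphs grow.

\begin{lemma}\label{lem:turan}
Let $t\ge4$.
\begin{enumerate}
\item[(a)] $\rho_t(L)\ge u_t(\D)/(2t)$.
\item[(b)] $h_t(c)\le(c/N)^2h_t(N)$ for integers $0\le c\le N$.
\item[(c)] If $0\le x\le x'-18$ and $x'\le\D$, then $u_t(x)\le e^{-t(x'-x)/(3\D)}u_t(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices of a Tur\'an graph have neighborhoods that are isomorphic or differ by one extra vertex in a nonempty part. Their weights therefore differ by a factor of at most $2$. Some vertex of $L$ has $t$-weight $u_t(\D)$, which gives (a). Deleting a vertex from a largest part also gives
\[
k_j(T_r(c-1))\le\Bigl(1-\frac{j}{2c}\Bigr)k_j(T_r(c)).
\]
Since $1-t/(2c)\le(1-1/c)^2$, this implies (b). Applying it between $\lceil x\rceil$ and $\floor{x'}$, we get $u_t(x)\le e^{-(t-1)(x'-x-2)/(2\D)}u_t(x')$, which implies (c).
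\end{proof}

We use the following linear stability theorem. It is important that its constant does not depend on $r$.

\begin{theorem}[F\"uredi \cite{Fu}]\label{thm:Furedi}
A graph $H$ with $c$ vertices, $\w(H)\le r$, and $e(T_r(c))-m$ edges can be made $r$-partite by deleting at most $m$ edges.
\end{theorem}

Call a set of positive integers \emph{$r$-colorful} if its elements are distinct modulo $r$. The $r$-colorful subsets of $\{1,\dots,c\}$ are the cliques of $T_r(c)$. Frohmader's theorem on flag complexes and the colored Kruskal--Katona theorem together give the following.

\begin{theorem}[Frohmader \cite{Fr}; Frankl, F\"uredi, and Kalai \cite{FFK}]\label{thm:FFK}
Let $\w(H)\le r$ and $j\le t\le r$. The first $k_t(H)$ of the $r$-colorful $t$-sets in colex order contain at most $k_j(H)$ distinct $j$-subsets.
\end{theorem}

We need a version for real arguments. The cliques of a complete multipartite graph, ordered by inclusion, form a product of posets of rank one. By the product theorem of Harper \cite{Ha} and of Hsieh and Kleitman \cite{HK}, this poset has the \emph{normalized matching property}: if a family comprises a proportion $p$ of the cliques of one size, then its members contain at least a proportion $p$ of the cliques of each smaller size.

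\begin{lemma}\label{lem:KK}
Let $\w(H)\le r$, let $2\le j\le t\le r$, and let $x\ge0$ be real. If $k_j(H)\le k_j(T_r(x))$, then $k_t(H)\le k_t(T_r(x))$.
\end{lemma}

\begin{proof}
If $x<t$, then $k_j(H)<\binom tj$, so $k_t(H)=0$. Otherwise write $x=c+p$, where $c\ge t$ is an integer and $0\le p<1$. Suppose that $k_t(H)>k_t(T_r(x))$. The initial segment in Theorem~\ref{thm:FFK} contains all colorful $t$-subsets of $\{1,\dots,c\}$, and more than a proportion $p$ of the colorful $t$-sets with largest element $c+1$. The former contain all colorful $j$-subsets of $\{1,\dots,c\}$. By the normalized matching property in the neighborhood of $c+1$, the latter contain more than a proportion $p$ of the colorful $j$-sets with largest element $c+1$. Thus $k_j(H)>k_j(T_r(x))$.
\end{proof}

Applied to a neighborhood in a graph from $\cgdw$, the lemma says that
\begin{equation}\label{eq:link}
k_3(v)\le u_3(x)\quad\text{implies}\quad k_t(v)\le u_t(x).
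\end{equation}

\section{Bounds on the cliques meeting a cluster}\label{sec:clusters}

We first fix the constants for Sections~\ref{sec:clusters}--\ref{sec:density}. Given $0<\eps<1$, set
\[
j_0=\lceil 8/\eps\rceil,\qquad \theta=10^{-4}/j_0,
\]
and choose $t_0\ge j_0$ with $4(13/\theta)^2e^{-\theta t_0/20}\le\theta$. Next choose $\eta>0$ sufficiently small in terms of these constants, and put $\zeta=\eta^2/40$. Finally let $\w$ be sufficiently large in terms of all of them. We write $o(1)$ for a quantity that these last two choices make arbitrarily small, uniformly in all other parameters. For instance $1/\D=o(1)$ and $N=(1+o(1))\D$.

Our standing assumptions are that $G\in\cgdw$, that $t\ge4$, that $b\le(1-\eps)\w$, and that $b\le t-2$ if $t<t_0$. Put
\[
W=u_t\bigl((1-\sqrt\eta)\D\bigr),\qquad \beta=\frac{b(a+1)}{\D}.
\]
We will measure gains and losses in units of $W$. Since $1-\beta=a(\w-1-b)/\D$, we have $1-\beta\ge\eps/3$. If $t<t_0$, then
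\begin{equation}\label{eq:smallt}
\beta=o(1)\qquad\text{and}\qquad W=(1-o(1))\frac{\D^{t-1}}{(t-1)!}.
\end{equation}

\begin{definition}
A set $C\subseteq V(G)$ is a \emph{cluster} if $\bigl||C|-\D\bigr|\le\eta\D$, $e(C)\ge(1-\eta)\D^2/2$, and $C$ is exactly the set of vertices of $G$ with at least $(1-\theta)\D$ neighbors in $C$.
\end{definition}

An edge with exactly one end in $C$ is a \emph{cross-edge}, and a $K_t$ containing a cross-edge is a \emph{crossing clique}. A cluster has at most $|C|\D-2e(C)\le2\eta\D^2$ cross-edges. The following lemma shows that clusters account for all vertices of nearly maximum weight.

\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item[(a)] If $0<\delta\le\eta/4$ and $k_3(v)\ge(1-\delta^2)\D^2/2$, then some cluster contains at least $(1-\delta)\D$ neighbors of $v$.
\item[(b)] If $\cC$ is a maximal family of pairwise disjoint clusters, then each vertex $v$ not covered by $\cC$ has $k_t(v)\le u_t((1-\zeta)\D)$.
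\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $A$ be the set of neighbors of $v$ that share at least $(1-\delta)\D$ neighbors with $v$. Then
\[
(1-\delta^2)\D^2\le2k_3(v)\le|A|\D+(\D-|A|)(1-\delta)\D,
\]
so $|A|\ge(1-\delta)\D$. It follows that $A$ has minimum degree at least $(1-2\delta)\D$. Hence $e(A)\ge(1-3\delta)\D^2/2$, and at most $2\delta\D^2$ edges leave $A$. Starting from $A$, keep adding vertices that have at least $(1-\theta)\D$ neighbors in the current set. Each addition reduces the number of edges leaving the set by at least $\D/2$. So we stop after at most $4\delta\D$ steps, at a cluster.

For (b), suppose that $k_3(v)\ge(1-\eta^2/16)\D^2/2$, and let $C'$ be given by (a) with $\delta=\eta/4$. By maximality $C'$ meets some $C\in\cC$. The neighborhood of a common vertex shows that $|C\cap C'|\ge(1-2\theta)\D$. So each vertex of $C'\setminus C$ has at least $\D/2$ neighbors in $C$, and therefore $|C'\setminus C|\le4\eta\D$. Then $v$ has at least $(1-5\eta)\D$ neighbors in $C$, so $v\in C$. Thus an uncovered vertex satisfies
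\[
k_3(v)<(1-\eta^2/16)\D^2/2\le u_3((1-\zeta)\D),
\]
and we apply \eqref{eq:link}.
\end{proof}

For the rest of the section fix a cluster $C$, and write
\[
c=|C|,\qquad y=N-c,\qquad m=h_2(c)-e(C).
\]
Then $|y|=o(\D)$ and $0\le m\le2\eta\D^2$. Let $\ex$ be the number of cross-edges. For $v\in C$ let $\dx(v)=\xi_v\D$ be the number of cross-edges at $v$, and for $z\notin C$ let $\gamma_z\D$ be the number of cross-edges at $z$. Thus $\xi_v\le\theta$ and $\gamma_z<1-\theta$.

By Theorem~\ref{thm:Furedi} we can partition $C$ into sets $V_1,\dots,V_\w$, of sizes $n_1,\dots,n_\w$, so that the number $m_2$ of edges within parts is at most $m$. Let $K$ be the complete multipartite graph with these parts, and put $m_0=h_2(c)-e(K)\ge0$. Call an edge of $K$ \emph{missing} if it is not in $G$. Let $m_1$ be the number of missing edges, and $\mu_v$ the number at $v$. Then
\begin{equation}\label{eq:ms}
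m=m_0+m_1-m_2,\qquad m_0+m_1\le2m,\qquad \mu_v\le2\theta\D .
\end{equation}
Since $\sum_in_i^2=c^2-2e(K)=o(\D^2)$, every part has size $o(\D)$. With $a'=\floor{c/\w}$ we also have
\begin{equation}\label{eq:m0}
2m_0=\sum_i(n_i-a')(n_i-a'-1).
\end{equation}
Indeed, for given $c$ both sides differ from $\sum_in_i^2$ by a constant, and both vanish for a balanced partition. Each term of the sum is nonnegative.

The first estimate converts a shortage of edges into a shortage of vertices. Put $j=4$ if $t<t_0$ and $j=j_0$ otherwise, and let $\kappa=0.9(j-1)\ge2.7$.

\begin{lemma}\label{lem:inside}
We have $k_t(C)\le h_t(c-\kappa m/\D)$, and $h_t$ has slope at least $W$ on $[c-\kappa m/\D,\infty)$. In particular $k_t(C)\le h_t(c)-2.7Wm/\D$.
\end{lemma}

\begin{proof}
We count $K_j$'s. Let $P=\D^{j-2}/(j-2)!$. A complete multipartite graph with $(1+o(1))\D$ vertices and parts of size $o(\D)$ has $(1+o(1))P$ copies of $K_{j-2}$.

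Turn $K$ into $T_\w(c)$ by repeatedly moving a vertex from a largest part to a smallest one. If a move adds $d$ edges, the number of $K_j$'s that it adds is $d$ times the number of $K_{j-2}$'s in the other parts. Hence $k_j(K)\le h_j(c)-(1-o(1))m_0P$.

Each missing edge lies in $(1+o(1))P$ copies of $K_j$ in $K$. By \eqref{eq:ms} there are at most $2\theta\D m_1$ pairs of incident missing edges, and each pair lies in at most $(1+o(1))(j-2)P/\D$ copies. There are $o(\D^2)m_1$ pairs of disjoint missing edges, each in at most $c^{j-4}$ copies. By inclusion--exclusion, at least $(1-2j\theta)m_1P$ copies of $K_j$ in $K$ contain a missing edge. Finally, each edge within a part lies in at most $(1+o(1))P$ copies of $K_j$ in $C$. Using \eqref{eq:ms},
\[
k_j(C)\le h_j(c)-(1-2j\theta)(m_0+m_1)P+(1+o(1))m_2P\le h_j(c)-0.99\,mP.
\]
On $[0,c]$ the slope of $h_j$ is at most $c^{j-1}/(j-1)!=(1+o(1))P\D/(j-1)$. So $k_j(C)\le h_j(c-\kappa m/\D)$, and Lemma~\ref{lem:KK} gives the first claim. The second follows from \eqref{eq:step}, since $c-\kappa m/\D\ge(1-3j_0\eta)\D$.
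\end{proof}

Next we bound the number of cross-edges, and show that they cannot be concentrated at a few vertices of $C$ unless $m$ is large.

\begin{lemma}\label{lem:edges}
We have $\ex\le2m+(y+\beta)\D$. If $y\ge0$, then
\[
\sum_{v\in C}\xi_v^3\le\frac{150\,\theta^2m}{\D}+\frac{10(y+1)^3}{\D^2}.
\]
\end{lemma}

\begin{proof}
The degrees in $L$ give $2h_2(N)=(N-\beta)\D$. The convex function $h_2$ has slope $\D$ on $[N,N+1]$, so $h_2(c)\ge h_2(N)-y\D$ whatever the sign of $y$. Hence
\[
\ex\le c\D-2h_2(c)+2m\le2m+(y+\beta)\D.
\]
A vertex $v\in V_i$ has at least $c-n_i-\mu_v$ neighbors in $C$, so
\begin{equation}\label{eq:dx}
0\le\dx(v)\le y+n_i-a+\mu_v.
\end{equation}
Let $y\ge0$ and put $e_i=(n_i-a-1)_+$. Then $a'\le a$, so \eqref{eq:m0} gives $\sum_ie_i^2\le2m_0$. Thus $\sum_in_ie_i^3=o(\D^2)m$. By \eqref{eq:ms}, $\sum_v\mu_v^3\le16\theta^2\D^2m$. Now sum the inequality $\dx(v)^3\le9\bigl((y+1)^3+e_i^3+\mu_v^3\bigr)$ over $v\in C$.
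\end{proof}

The last estimate concerns crossing cliques.

\begin{lemma}\label{lem:cross}
Let $Q$ be a clique of size $i\in\{2,3\}$ containing vertices $v\in C$ and $z\notin C$, and put $\sigma=\gamma_z+\xi_v\le1$. At most $(\sigma\D)^{t-i}/(t-i)!$ copies of $K_t$ contain $Q$. If $t\ge t_0$, at most $\theta\sigma^2W/\D^{i-1}$ copies do.

Consequently the number of crossing cliques is at most
\begin{equation}\label{eq:cross}
\frac{\lambda W}{\D}\sum_{vz}(\gamma_z+\xi_v)^2\le\frac{\lambda W\ex}{\D},
\end{equation}
where the sum is over cross-edges, $\lambda=1+o(1)$ if $t<t_0$, and $\lambda=\theta$ if $t\ge t_0$.
\end{lemma}

\begin{proof}
The common neighborhood $H$ of $Q$ has at most $\gamma_z\D$ vertices in $C$ and at most $\xi_v\D$ outside $C$. This gives the first bound.

Now let $t\ge t_0$. At most $2\eta\D^2$ edges join the two parts of $H$, and $(1-\theta)^2+\theta^2+4\eta\le1-\theta$. So $e(H)\le\min(\sigma^2,1-\theta)\D^2/2$. Put
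\[
p=\max\bigl(1,\floor{(1-\theta)/\sigma^2}\bigr)\ge\frac1{4\sigma^2},\qquad d=\floor{(1-\theta/3)\D}.
\]
The disjoint union of $p$ copies of $H$ has clique number at most $\w-i$, and it has at most $(1-\theta)\D^2/2\le e(T_{\w-i}(d))$ edges. By Lemma~\ref{lem:KK}, $p\,k_{t-i}(H)\le k_{t-i}(T_{\w-i}(d))$.

Add to $T_{\w-i}(d)$ a further $i-1$ parts of size $\floor{\theta\D/12}\ge\theta\D/13$. The resulting complete $(\w-1)$-partite graph has at most $(1-\theta/6)\D$ vertices. Zykov's theorem and Lemma~\ref{lem:turan}(c) give
\[
(\theta\D/13)^{i-1}\,k_{t-i}(T_{\w-i}(d))\le u_t\bigl((1-\theta/6)\D\bigr)\le e^{-\theta t/20}W.
\]
The second bound now follows from the choice of $t_0$.

For $t\ge t_0$, summing the second bound over cross-edges gives \eqref{eq:cross}. For $t<t_0$ we use the first bound, the inequality $\sigma^{t-2}\le\sigma^2$, and \eqref{eq:smallt}, noting that every crossing clique has at least $t-1$ cross-edges.
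\end{proof}

\section{Computing $k_t(n,\D,\w)$}\label{sec:main}

We now obtain a removable set from a cluster. The argument depends on whether the cluster has more than $N$ vertices, exactly $N$, or fewer. We keep the notation of Section~\ref{sec:clusters}.

\begin{lemma}\label{lem:big}
If $C$ is a cluster with $|C|>N$, then $k_t^+(C)\le h_t(N)$. In particular any $N$ vertices of $C$ form a removable set.
\end{lemma}

\begin{proof}
Put $x=c-N\ge1$. Lemma~\ref{lem:edges} gives $2m/\D\ge\ex/\D+(1-\beta)x$. We have $\kappa(1-\beta)\ge2$. For $t<t_0$ this is because $\beta=o(1)$, and for $t\ge t_0$ it is because $\kappa\ge6.3/\eps$ and $1-\beta\ge\eps/3$. Hence $c-\kappa m/\D\le N-1.35\,\ex/\D$. By Lemma~\ref{lem:inside},
\[
k_t(C)\le h_t(N)-1.35\,W\ex/\D ,
\]
and by \eqref{eq:cross} the last term pays for the crossing cliques.
\end{proof}

When $|C|=N$ and $b>0$ there can be cross-edges even though $m=0$, so a count alone is not enough. We show that every crossing clique uses one of at most $13m$ exceptional edges.

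\begin{lemma}\label{lem:equal}
If $t\ge b+2$, then every cluster $C$ with $|C|=N$ is removable.
\end{lemma}

\begin{proof}
Here $y=0$ and $a'=a$. Let $\Lambda=\sum_i(a-n_i)_+$. By \eqref{eq:dx}, each $v\in V_i$ has $\mu_v\ge(a-n_i)_+$. Together with \eqref{eq:m0} this gives
\[
a\Lambda=\sum_in_i(a-n_i)_++\sum_i(a-n_i)_+^2\le2m_1+2m_0\le4m.
\]
Since $\sum_i(n_i-a)_+=b+\Lambda$, we can write $(n_i-a)_+=b_i+\ell_i$ with nonnegative integers satisfying $\sum_ib_i=b$ and $\sum_i\ell_i=\Lambda$. By \eqref{eq:dx} we can \emph{mark} at most $\ell_i+\mu_v$ cross-edges at each $v\in V_i$ so that at most $b_i$ cross-edges at $v$ are unmarked. The number of marked edges is at most
\[
\sum_i\ell_in_i+2m_1=(a+1)\Lambda+\sum_i\ell_i(n_i-a-1)+2m_1\le8m+2m_0+2m_1\le12m .
\]

Suppose that a crossing clique has $p$ vertices in $C$, and has neither a marked edge nor an edge within a part. Then these $p$ vertices lie in different parts $V_i$, each with $b_i\ge t-p$. So $b\ge p(t-p)\ge t-1$, a contradiction. Thus every crossing clique contains either a marked edge or one of the at most $m\D$ triangles formed by an edge within a part and a vertex outside $C$.

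By Lemma~\ref{lem:inside} it remains to show that there are at most $2.7Wm/\D$ crossing cliques.

\begin{case} $t\ge t_0$. \end{case}

Applying Lemma~\ref{lem:cross} to the marked edges and to the triangles gives at most $13\theta Wm/\D$ crossing cliques.

\begin{case} $t<t_0$ and $m\ge2\beta\D$. \end{case}

Lemma~\ref{lem:edges} gives $\ex\le2.5m$, so \eqref{eq:cross} suffices.

\begin{case} $t<t_0$ and $m<2\beta\D$. \end{case}

Now $\ex\le5\beta\D=o(\D)$, so $\gamma_z+\xi_v=o(1)$ for every cross-edge $vz$. As $t\ge4$, the first bound in Lemma~\ref{lem:cross} shows that the number of crossing cliques is at most
\[
12m\cdot o(\D^{t-2})+m\D\cdot o(\D^{t-3})=o(1)\,Wm/\D. \qedhere
\]
\end{proof}

A cluster with fewer than $N$ vertices need not be removable, because its vertices have spare degree even when it is a Tur\'an graph. The next lemma supplies vertices that can be added to it cheaply.

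\begin{lemma}\label{lem:list}
Suppose that $G$ has at least $N$ vertices, and that a largest cluster $C$ satisfies $1\le y\le\zeta\D$. Then there are distinct vertices $p_1,\dots,p_y$ outside $C$ such that each $p_i$ has $t$-weight at most $u_t(\D-0.85y)$ in $G-\{p_1,\dots,p_{i-1}\}$.
\end{lemma}

\begin{proof}
Extend $\{C\}$ to a maximal family $\cC$ of disjoint clusters. By Lemma~\ref{lem:cover}(b), every uncovered vertex already satisfies the required bound in $G$. So if $\cC=\{C\}$, any $y$ vertices outside $C$ will do.

Otherwise take $C'\in\cC\setminus\{C\}$, and let $Z$ be the set of vertices outside $C'$ with more than $0.05\D$ neighbors in $C'$. They are all uncovered, since $\theta<0.05$. List the vertices of $Z$ first. Then repeatedly list a vertex of minimum degree in the unlisted part of $C'$. Stop as soon as $y$ vertices have been listed.

Suppose that $v\in C'$ has $d$ unlisted neighbors in $C'$ when it is listed. By Tur\'an's theorem and the inequality $|C'|\le N-y$,
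\[
(1-\theta)\D-y\le d\le(1-1/\w)(N-y)\le\D-(1-1/\w)y.
\]
The vertex $v$ has at most $\D-d$ neighbors $z\notin C'\cup Z$, and each such edge $vz$ lies in at most $(0.05+\theta)\D$ triangles. The slope of $u_3$ on $[d,\infty)$ is at least $0.9\D$. So the number of triangles through $v$ that avoid the earlier vertices is at most
\[
u_3(d)+(\D-d)(0.05+\theta)\D\le u_3\bigl(d+0.1(\D-d)\bigr)\le u_3(\D-0.85y).
\]
The result follows from \eqref{eq:link}.
\end{proof}

\begin{lemma}\label{lem:small}
Under the hypotheses of Lemma~\ref{lem:list}, $G$ has a removable set.
\end{lemma}

\begin{proof}
Order the vertices outside $C$ as $z_1,z_2,\dots$ so that the numbers $\gamma_i=\gamma_{z_i}$ are nonincreasing. We first show that
\begin{equation}\label{eq:plus}
k_t^+(C)\le h_t(c)+W\Bigl(-\frac{m}{2\D}+(1+\theta)\sum_{i=1}^y\gamma_i^2+E\Bigr),\qquad\text{where } E=\frac{40(y+1)^3}{\theta\D^2}.
\end{equation}
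We have $(\gamma+\xi)^2\le(1+\theta/2)\gamma^2+(3/\theta)\xi^2$. So by \eqref{eq:cross} and Lemma~\ref{lem:edges}, the number of crossing cliques is at most
\[
\lambda W\Bigl((1+\theta/2)\sum_{z\notin C}\gamma_z^3+\frac3\theta\sum_{v\in C}\xi_v^3\Bigr)
\le W\Bigl(\lambda(1+\theta/2)\sum_{z\notin C}\gamma_z^3+\frac{0.1m}{\D}+E\Bigr).
\]
By Lemma~\ref{lem:edges} again, $\sum_z\gamma_z=\ex/\D\le2m/\D+(1+\beta)y$. Write $\gamma_z=\gamma_z'+\gamma_z''$ with nonnegative terms, where $\sum_z\gamma'_z\le2m/\D$ and $\sum_z\gamma_z''\le(1+\beta)y$. The numbers $\gamma_z''/(1+\beta)$ lie in $[0,1]$ and have sum at most $y$, so
\[
\sum_z\gamma_z''\gamma_z^2\le(1+\beta)\sum_{i=1}^y\gamma_i^2.
\]
In both ranges of $t$ we have $\lambda(1+\theta/2)(1+\beta)\le1+\theta$, and therefore also $\lambda(1+\theta/2)\gamma_z^2\le1$. Hence
\[
\lambda(1+\theta/2)\sum_z\gamma_z^3\le\frac{2m}{\D}+(1+\theta)\sum_{i=1}^y\gamma_i^2 .
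\]
Adding the bound on $k_t(C)$ from Lemma~\ref{lem:inside} proves \eqref{eq:plus}.

\begin{case} $y=1$ and no vertex outside $C$ has two neighbors in $C$. \end{case}

If $m\ge1$, then \eqref{eq:plus} shows that $C$ is removable, because $(1+\theta)\gamma_1^2+E=o(1/\D)$. If $m=0$, then $C$ induces $T_\w(N-1)$, which has minimum degree at least $\D-2$. A crossing clique would have one vertex in $C$ and at most two outside. As $t\ge4$ there is none, and again $C$ is removable.

\begin{case} $y\ge2$, or $y=1$ and $\gamma_1\ge2/\D$. \end{case}

Put $\delta_0=0.55(y+1)/\D$ and $\delta_i=\max(\gamma_i,\delta_0)$ for $1\le i\le y$. We enlarge $C$ to a set $S$ of size $N$. First add those $z_i$ with $i\le y$ and $\gamma_i\ge\delta_0$. Each of them lies in at most $u_t((1-\delta_i)\D)$ copies of $K_t$ that avoid $C$. If $y=1$ this completes $S$. If $y\ge2$, continue by adding the vertices of Lemma~\ref{lem:list} in order, skipping those already present, until $|S|=N$. Since $0.85y\ge\delta_0\D$, each of these meets at most $u_t((1-\delta_0)\D)$ new copies. In either case
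\begin{equation}\label{eq:S}
k_t^+(S)\le k_t^+(C)+\sum_{i=1}^yu_t\bigl((1-\delta_i)\D\bigr).
\end{equation}

Let $d_0=\D-(y+1)/2$. By \eqref{eq:step} and convexity,
\[
h_t(N)-h_t(c)\ge\sum_{i=1}^yu_t(\D-i)\ge y\,u_t(d_0).
\]
For $0\le d\le d_0$, convexity also gives $u_t(d)\le u_t(d_0)\,d/d_0\le u_t(d_0)-W(d_0-d)/\D$. Substituting these bounds and \eqref{eq:plus} into \eqref{eq:S}, we obtain
\[
k_t^+(S)\le h_t(N)-W\sum_{i=1}^y\phi(\delta_i),\qquad\text{where } \phi(\delta)=\delta-(1+\theta)\delta^2-\frac{y+1}{2\D}-\frac Ey.
\]
Each $\delta_i$ lies in $[\delta_0,1-\theta]$. The function $\phi$ is concave, and since $y+1=o(\D)$,
\[
\phi(\delta_0)=(0.05-o(1))\frac{y+1}{\D}>0,\qquad \phi(1-\theta)=(1-\theta)\theta^2-o(1)>0.
\]
So $\phi(\delta_i)>0$ for all $i$, and $S$ is removable.
\end{proof}

It remains to find a cluster in a minimal counterexample. We use the convexity argument by which Gan, Loh, and Sudakov \cite{GLS} passed from triangles to larger cliques, paying attention to its equality case.

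\begin{lemma}\label{lem:dense}
For each $0<\delta<1$, if $\w$ is large enough in terms of $\delta$ and $t\ge4$, then every minimal counterexample has a vertex $v$ with $k_3(v)\ge(1-\delta)\D^2/2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of minimal counterexamples with $\w\to\infty$ and with no such vertex. In this proof $o(1)$ refers to that sequence. Write $n=qN+s$ with $0\le s<N$. By Observation~\ref{obs:min}, $q\ge1$.

Far enough along the sequence, every vertex has $k_3(v)\le u_3((1-\delta/3)\D)$. By \eqref{eq:link} and Lemma~\ref{lem:turan},
\[
\frac nt\,e^{-\delta t/9}u_t(\D)\ge k_t(G)>F_t(n)\ge\frac n2\,\rho_t(L)\ge\frac{n}{4t}\,u_t(\D).
\]
So $t$ is bounded. Pass to a subsequence on which $t$ is constant, $s/N\to x\in[0,1]$, and $qN/n\to\alpha\in[1/2,1]$. We may also assume that $2k_3(v)/\D^2$, for a uniformly random vertex $v$, converges in distribution to a random variable $\tau\le1-\delta$.

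Put $p=(t-1)/2>1$. The Kruskal--Katona theorem gives $k_t(v)\le(2k_3(v))^p/(t-1)!$. By Observation~\ref{obs:min}, every vertex has
\[
k_t(v)>F_t(n)-F_t(n-1)\ge(x^{t-1}-o(1))\frac{\D^{t-1}}{(t-1)!}.
\]
Thus $x^2\le\tau\le1-\delta$. The inequality $k_t(G)>F_t(n)$, and Theorem~\ref{thm:Chase} applied to triangles with degree bound $N-1\ge\D$, give respectively
\[
\mathbb E\,\tau^p\ge\alpha+(1-\alpha)x^{2p}\qquad\text{and}\qquad \mathbb E\,\tau\le\alpha+(1-\alpha)x^2.
\]
Let $\ell$ be the increasing affine function with $\ell(x^2)=x^{2p}$ and $\ell(1)=1$. Then
\[
\mathbb E\,\tau^p\le\mathbb E\,\ell(\tau)\le\alpha+(1-\alpha)x^{2p},
\]
so equality holds throughout. By strict convexity $\tau\in\{x^2,1\}$ almost surely, and hence $\tau=x^2$. But then $\mathbb E\,\tau^p=x^{2p}<\alpha+(1-\alpha)x^{2p}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there is an $\w_0$ with the following property. Let $\w\ge\w_0$, let $\D=a(\w-1)+b$ with $a\ge1$ and $0\le b\le(1-\eps)\w$, and let $\max(4,b+2)\le t\le\w$. Then for every $n=q(\D+a)+s$ with $0\le s<\D+a$,
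\[
k_t(n,\D,\w)=q\,k_t(T_\w(\D+a))+k_t(T_\w(s)).
\]
\end{theorem}

\begin{proof}
Suppose that $G$ is a minimal counterexample. By Lemma~\ref{lem:dense} with $\delta=\zeta^2/4$ and Lemma~\ref{lem:cover}(a), $G$ has a cluster with at least $(1-\zeta/2)\D$ vertices. So a largest cluster $C$ has $N-|C|\le a+\zeta\D/2\le\zeta\D$. One of Lemmas~\ref{lem:big}, \ref{lem:equal}, and \ref{lem:small} now gives a removable set, contrary to Observation~\ref{obs:min}.
\end{proof}

In particular $f_t(\D,\w)=\rho_t(L)$ under these hypotheses. Kirsch and Radcliffe \cite[Section~7]{KR} asked about the residues $b=1$ and $b=2$ with $a>1$. For large $\w$ the theorem settles both, for every $a$ and every $t\ge4$.

\section{Computing $f_t(\D,\w)$ for large $t$}\label{sec:density}

For the density problem the condition $t\ge b+2$ can be dropped once $t$ is large. The reason is that vertices outside clusters can then simply be discarded.

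\begin{theorem}\label{thm:density}
For every $0<\eps<1$ there is a $t_1$ such that $f_t(\D,\w)=\rho_t(L)$ whenever $t_1\le t\le\w\le\D+1$ and $b\le(1-\eps)\w$.
\end{theorem}

\begin{proof}
Take $t_1\ge t_0$ so large that Section~\ref{sec:clusters} and Lemma~\ref{lem:big} apply for all $\w\ge t_1$, and that $e^{-\zeta t/3}\le1/(2t)$ for all $t\ge t_1$. Put $f=\rho_t(L)$. By Lemma~\ref{lem:turan},
\[
W\le u_t((1-\zeta)\D)\le f.
\]
Suppose that $G\in\cgdw$ has $\rho_t(G)>f$, and is of least order with this property. Then $k_t^+(S)>f|S|$ for every nonempty set $S$. By Lemma~\ref{lem:cover}(b), a maximal family $\cC$ of disjoint clusters partitions $V(G)$. By Lemma~\ref{lem:big}, each cluster has at most $N$ vertices.

Define $\xi_v$ with respect to the member of $\cC$ containing $v$. Assign each $K_t$ that is not contained in a member of $\cC$ to one of its vertices $v$ with $\xi_v$ largest. This vertex has $\dx(v)\ge2$, and the clique contains a cross-edge $vz$ with $\gamma_z\le\xi_z\le\xi_v$. By Lemma~\ref{lem:cross}, at most $4\theta\xi_v^3W$ cliques are assigned to $v$.

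For $C\in\cC$, let $w(C)$ be $k_t(C)$ plus the number of cliques assigned to vertices of $C$. If $y=m=0$, then $C$ induces $L$, every $v\in C$ has $\dx(v)\le1$, and $w(C)=fc$. Otherwise, Lemma~\ref{lem:turan}(b) gives $h_t(c)\le fc-fcy/N\le fc-Wy/2$. By Lemmas~\ref{lem:inside} and \ref{lem:edges},
\[
w(C)\le fc-W\Bigl(\frac y2+\frac{2m}{\D}-\frac{(y+1)^3}{\D^2}\Bigr)\le fc,
\]
where the last step uses $y=o(\D)$ and $y+m\ge1$. Summing over $\cC$ gives $\rho_t(G)\le f$, a contradiction.
\end{proof}

\section{Other values of $t$ and $\D$}\label{sec:other}

The case $b=0$ of Theorem~\ref{thm:main} yields a bound for every residue. For large $\w$ and $t\ge4$, it extends the asymptotic result of \cite{KR} from the limit $n\to\infty$ to every $n$.

\begin{theorem}\label{thm:asym}
There is an absolute constant $\w_1$ such that the following holds for $\w\ge\w_1$ and $4\le t\le\w\le\D+1$. If $n=(q+x)\w\D/(\w-1)$, with $q$ an integer and $0\le x<1$, then
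\[
k_t(n,\D,\w)\le\binom\w t\Bigl(\frac{\D}{\w-1}\Bigr)^t(q+x^t).
\]
For fixed $t$ and $\w$, we have $k_t(n,\D,\w)=(1+o_\D(1))F_t(n)$ as $\D\to\infty$, uniformly in $n$.
\end{theorem}

\begin{proof}
Replace each vertex of an $n$-vertex graph $G\in\cgdw$ by an independent set of size $\w-1$, and each edge by a complete bipartite graph. The new graph has $(q+x)\w\D$ vertices, maximum degree at most $(\w-1)\D$, and clique number at most $\w$. Theorem~\ref{thm:main} with $b=0$ gives
\[
(\w-1)^tk_t(G)\le q\,h_t(\w\D)+h_t(x\w\D)\le\binom\w t\D^t(q+x^t).
\]

For the second statement, Zykov's theorem covers $n\le N$. Let $\psi(z)=\floor z+(z-\floor z)^t$, an increasing function. Uniformly for $n\ge N$,
\[
F_t(n)=(1+o_\D(1))\binom\w t\Bigl(\frac{\D}{\w-1}\Bigr)^t\psi(n/N).
\]
Since $N\le\w\D/(\w-1)$, we have $\psi(n/N)\ge q+x^t$.
\end{proof}

We next show that the exact formula needs both of the lower bounds on $t$.

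\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] If $t\le b+1$, then $k_t(N+1,\D,\w)>F_t(N+1)$.
\item[(b)] For every sufficiently large $\w$ there are infinitely many multiples $\D$ of $\w-1$ such that $k_3(n,\D,\w)>F_3(n)$ for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), join a new vertex to the $b(a+1)\le\D$ vertices in the larger parts of $L$. The resulting graph is in $\cgdw$, and the new vertex lies in a $K_{b+1}$. On the other hand $F_t(N+1)=k_t(L)$.

For (b) we use complements of sparse graphs with small independence number, an idea that appears in the work of Das, Huang, Ma, Naves, and Sudakov \cite{DHMNS} on a problem of Erd\H{o}s. By a theorem of Bollob\'as \cite{B}, there are $k$-regular graphs of arbitrarily large girth with independence ratio $O(\log k/k)$. So we can fix $d$ and a triangle-free $(d-1)$-regular graph $\Gamma_0$ with $|V(\Gamma_0)|\ge2\sqrt d\,\alpha(\Gamma_0)$.

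Let $\Gamma$ consist of $\floor{\w/\alpha(\Gamma_0)}$ disjoint copies of $\Gamma_0$, so that $\alpha(\Gamma)\le\w$. Put $\nu=|V(\Gamma)|$, $D=\nu-d$, and $a_0=D/(\w-1)$. Since $\nu\le d\w$, we have $a_0\le d$. For any positive multiple $p$ of $\w-1$, form $G$ from $\overline\Gamma$ by replacing each vertex with an independent set of size $p$. Then $G\in\cgdw$ with $\D=Dp$, and $n=\nu p$ and $N=(D+a_0)p$.

Let $B$ be the sum of the identity matrix and the adjacency matrix of $\Gamma$. Then $\operatorname{tr}B^3=(3d-2)\nu$. The eigenvalues of $\overline\Gamma$ are $D$ and the negatives of the eigenvalues of $B$, with one copy of the eigenvalue $d$ omitted. Hence
\[
6k_3(G)/p^3=D^3+d^3-(3d-2)\nu.
\]
For large $\w$ we have $0\le n-N\le dp<N$, so
\[
6F_3(n)/p^3\le(D+a_0)D(D-a_0)+d^3=D^3+d^3-a_0^2D.
\]
As $\w\to\infty$ we have $D/\nu\to1$ and $\liminf a_0^2\ge4d$. So $k_3(G)>F_3(n)$ for large $\w$.
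\end{proof}

There is also a small example for triangles. Doubling every vertex of the icosahedron gives a graph in $\mathcal G(10,3)$ with $24$ vertices and $160$ triangles, whereas $T_3(15)\cup T_3(9)$ has $152$.

Finally, some upper bound on $b$ is needed in Theorems~\ref{thm:main} and \ref{thm:density}. Take $a=2$, $b=\w-2$, and $t=\w$. The join of $C_5$ with $T_{\w-2}(3\w-6)$, which for $\w=3$ appears in \cite{KR}, belongs to $\cgdw$. It has $N+1$ vertices and $5\cdot3^{\w-2}$ copies of $K_\w$, while $L$ has $4\cdot3^{\w-2}$.

\section{Open Problems}\label{sec:open}

The table below shows what we have proved when $b\le(1-\eps)\w$ and $\w$ is large in terms of $\eps$.

\medskip
\begin{center}
\begin{tabular}{lll}\toprule
Range of $t$ & Formula \eqref{eq:main} for all $n$ & $f_t(\D,\w)=\rho_t(L)$\\ \midrule
$t\ge\max(4,b+2)$ & true (Theorem~\ref{thm:main}) & true (Theorem~\ref{thm:main})\\
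$t_1\le t\le b+1$ & false (Theorem~\ref{thm:sharp}) & true (Theorem~\ref{thm:density})\\
$t\le b+1$ and $t<t_1$ & false (Theorem~\ref{thm:sharp}) & not treated\\
$t=3$ and $b=0$ & false for some $a$ (Theorem~\ref{thm:sharp}) & true \cite{KR}\\ \bottomrule
\end{tabular}
\end{center}
\medskip

Our proof says nothing about small $\w$. Lemma~\ref{lem:dense} compares $G$ with a union of complete graphs, and this comparison is useful only when $N/\D$ is close to $1$. Theorem~\ref{thm:sharp}(b) and the icosahedron show that one cannot repair it by first proving \eqref{eq:main} for triangles. We nevertheless expect that, for $b=0$, the restriction on $\w$ is unnecessary.

\begin{conj}
If $4\le t\le\w$ and $\w-1$ divides $\D$, then \eqref{eq:main} holds for every $n$.
\end{conj}

By Theorem~\ref{thm:main}, only finitely many pairs $(t,\w)$ remain.

It would also be good to know whether the condition $b\le(1-\eps)\w$ can be relaxed to $b\le\w-C$ for an absolute constant $C$. When $4\le t\le b+1$, the left-over vertices can use the spare degree in the copies of $L$, and we do not know the best way for them to do so.

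Kirsch and Radcliffe conjectured that $f_t(\D,\w)$ is always attained by a finite graph. Theorems~\ref{thm:main} and \ref{thm:density} confirm this in their ranges, but we have not proved it in general.

\end{document}
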